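\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FS}{\mathsf{FS}}
\newcommand{\G}{\mathcal G}
\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Hamilton Cycles in Random Friends-and-Strangers Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place $n$ people on the vertices of a graph $X$, and let a graph $Y$ record who is friends with whom. The friends-and-strangers graph $\FS(X,Y)$ joins two of the $n!$ placements when they differ by a swap of two friends on adjacent vertices. A Hamilton cycle in this graph is a Gray code that runs through every placement by such swaps.

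For independent random graphs with edge probabilities $p$ and $q$, Krishnan and, independently, Baldissera, Dias do Couto, Griffiths, and Moreira showed that the threshold for connectivity is $pq=\Theta(\log n/n)$. We prove that this is also the threshold for Hamiltonicity. For equal densities we prove a hitting time theorem: if $X$ and $Y$ each receive one random edge at a time, then with high probability $\FS(X,Y)$ becomes Hamiltonian at the very step at which its minimum degree reaches two. The sharp threshold is $p=q=\sqrt{2\log n/n}$.
\end{abstract}

\maketitle

\section{Introduction}

The following graphs were introduced by Defant and Kravitz \cite{DK}.

\begin{definition}
Let $X$ and $Y$ be graphs on $[n]$. We call the vertices of $X$ \emph{positions} and the vertices of $Y$ \emph{people}, and we call adjacent people \emph{friends}. A \emph{placement} is a bijection $\sigma:V(X)\to V(Y)$. If $xy\in E(X)$ and $\sigma(x)\sigma(y)\in E(Y)$, then passing from $\sigma$ to $\sigma(x\,y)$ is a \emph{friendly swap}. The \emph{friends-and-strangers graph} $\FS(X,Y)$ has the placements as vertices and the friendly swaps as edges.
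\end{definition}

\begin{example}
The graph $\FS(P_3,K_3)$ is the cycle $123,213,231,321,312,132$. If persons $1$ and $3$ stop being friends, the cycle falls apart into two paths.
\end{example}

Much of the literature asks when $\FS(X,Y)$ is connected; see \cite{ADK,Ban,DK,Maw}. Whether it is Hamiltonian is a classical question when everybody is friends. The Steinhaus--Johnson--Trotter algorithm traverses a Hamilton cycle of $\FS(P_n,K_n)$. Kompel'makher and Liskovets \cite{KL} and Slater \cite{Sla} showed that $\FS(X,K_n)$ has a Hamilton path for every connected $X$. See \cite{Mut} for a survey of such Gray codes. These constructions use the fact that $\FS(X,K_n)$ is a Cayley graph, which is lost once there are strangers.

\subsection{Previous Probabilistic Results}

Alon, Defant, and Kravitz \cite{ADK} showed that for independent $X,Y\sim\G(n,p)$ the connectivity threshold is $p=n^{-1/2+o(1)}$. Milojevi\'c \cite{Mil} showed that isolated vertices persist until $p=\Omega(\sqrt{\log n/n})$; this is closely related to the packing theorem of Bollob\'as, Janson, and Scott \cite{BJS}. The order of the threshold was recently determined.

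\begin{theorem}[Krishnan \cite{Kri}; Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BDGM}]\label{thm:old}
There are constants $C,C'>0$ such that, for independent $X\sim\G(n,p)$ and $Y\sim\G(n,q)$, with high probability $\FS(X,Y)$ is connected if $pq\ge C\log n/n$ and disconnected if $pq\le C'\log n/n$.
\end{theorem}

Alon, Defant, and Kravitz \cite[Section 7]{ADK} also proposed a process version. Start with two empty graphs on $[n]$, and at each step add a uniformly random new edge to each, independently. Write $X_m,Y_m$ for the graphs after $m$ steps. They asked about the hitting time of connectivity. In the ordinary random graph process, Ajtai, Koml\'os, and Szemer\'edi \cite{AKS} and Bollob\'as \cite{Bol} proved that minimum degree is the last obstruction even to Hamiltonicity. This suggests the following.

\begin{question}
When does a random friends-and-strangers graph become Hamiltonian? Is a vertex of degree less than two the last obstruction?
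\end{question}

We are not aware of any earlier Hamiltonicity result for random friends-and-strangers graphs.

\subsection{Heuristic Argument}

The degree of a fixed placement is binomial with mean $\binom n2pq$. Placements of degree at most one should therefore disappear when this mean passes $\log n!$, that is, when $pq\approx2\log n/n$. In a truly random graph on $n!$ vertices, a Hamilton cycle would appear at the same moment.

The comparison is far from a proof. The graph $\FS(X,Y)$ is determined by fewer than $n^2$ random bits, so the usual sprinkling arguments have almost no randomness to work with. At the critical time its degrees range from $2$ to order $n\log n$, so criteria for regular expanders such as \cite{BJ} do not apply. Even the existence of a perfect matching is not obvious.

\subsection{Main Results}

Let $t_2$ be the first $m$ for which $\FS(X_m,Y_m)$ has minimum degree at least two, and let $t_{\mathrm{ham}}$ be the first $m$ for which it is Hamiltonian.

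\begin{theorem}\label{thm:hit}
With high probability,
\[
t_{\mathrm{ham}}=t_2=(1+o(1))\,n^{3/2}\sqrt{\tfrac12\log n}.
\]
\end{theorem}

The proof locates both times in an explicit interval of length $\lceil\sqrt n\rceil$. Since both properties are increasing in $X$ and $Y$, we obtain a sharp threshold.

\begin{corollary}
Fix $\varepsilon>0$, and let $X,Y\sim\G(n,p)$ be independent. With high probability, $\FS(X,Y)$ is Hamiltonian if $p\ge\sqrt{(2+\varepsilon)\log n/n}$, and is not Hamiltonian if $p\le\sqrt{(2-\varepsilon)\log n/n}$.
\end{corollary}

For unequal densities we do not determine the constant, but we upgrade connectivity to Hamiltonicity in the whole range of Theorem~\ref{thm:old}. By the second half of that theorem, this is best possible up to the value of $C$.

\begin{theorem}\label{thm:asym}
There is a constant $C$ such that, for independent $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ with $pq\ge C\log n/n$, the graph $\FS(X,Y)$ is Hamiltonian with high probability.
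\end{theorem}

Both theorems follow from a deterministic criterion, Theorem~\ref{thm:crit}. In Section~\ref{sec:cubes} we tile most of $\FS(X,Y)$ by hypercubes. The key is an explicit, almost perfect fractional matching obtained by integrating the matching polynomial. In Section~\ref{sec:construction} we thread the remaining placements through the cubes by solving a flow problem. Sections~\ref{sec:expansion} and~\ref{sec:mov} verify the hypotheses of the criterion, and Section~\ref{sec:end} locates $t_2$ and finishes the proofs.

\begin{remark}
We borrow several ideas. Covering a graph by cubes and joining them along a tree of bounded degree is part of the strategy of Condon, Espuny D\'iaz, Gir\~ao, K\"uhn, and Osthus \cite{CEGKO} for random subgraphs of the hypercube. Extracting a forest from vertex expansion goes back to Benjamini and Schramm \cite{BS}. Section~\ref{sec:mov} adapts Krishnan's movability and arms \cite{Kri}, which build on exchangeability \cite{ADK}; we need to count the swaps and to work at the sharp threshold. Counting unlabeled graphs to control a second moment is familiar from the graph matching literature \cite{BCLSS,WXY}.
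\end{remark}

\section{Preliminaries}

Throughout, $n$ is large, logarithms are natural, and we omit floors and ceilings that do not matter. We use the following notation.
\begin{itemize}
\item $G=\FS(X,Y)$ and $\nu=\binom n2$. The graph $G$ is bipartite, with the even and odd permutations as its two sides.
\item $N_G(S)$ is the set of vertices with a neighbor in $S$. It may intersect $S$.
\item $\Gamma_\sigma$ is the graph on the positions whose edges are the friendly swaps available at $\sigma$. Thus $d(\sigma)=e(\Gamma_\sigma)$ is the degree of $\sigma$ in $G$.
\item $k=30$, and $A_1,\dots,A_k$ is a fixed balanced partition of the positions into \emph{blocks}. We put $d_i(\sigma)=e(\Gamma_\sigma[A_i])$ and $\Phi(\sigma)=\min_i d_i(\sigma)$.
\item For a person $c$ and a placement $\sigma$, the set $W_c=\sigma^{-1}(N_Y(c))$ consists of the positions of the friends of $c$.
\end{itemize}

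We use Chernoff's bound in the following form. If $Z$ has mean $\mu$ and is hypergeometric or a sum of independent $[0,1]$-valued variables, then the probability that $Z\ge a$ (for $a\ge\mu$) or that $Z\le a$ (for $a\le\mu$) is at most $e^{a-\mu}(\mu/a)^a$. We also use the following three results.

\begin{theorem}[Dvo\v r\'ak and Gregor \cite{DG}]\label{thm:DG}
Let $u,v$ be vertices at odd distance in the $k$-dimensional hypercube, where $k\ge5$. Every matching of at most $2k-4$ edges that avoids $u$ and $v$ is contained in a Hamilton path from $u$ to $v$.
\end{theorem}

The next statement is the Steiner tree case of the iterative rounding theorem in \cite{LNSS}, with costs ignored.

\begin{theorem}[Lau, Naor, Salavatipour, and Singh \cite{LNSS}]\label{thm:LNSS}
Let $H$ be a graph with a set of terminal vertices, and let $B$ be an integer. Suppose the edges have weights in $[0,1]$ such that every cut separating two terminals has weight at least $1$, and the weight at every vertex is at most $B$. Then $H$ has a tree of maximum degree at most $2B+3$ that contains all terminals.
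\end{theorem}

\begin{theorem}[Wright \cite{Wri}]\label{thm:Wright}
Let $g_j$ be the number of unlabeled graphs with $n$ vertices and $j$ edges. If $\min(j,\nu-j)/n-\frac12\log n\to\infty$, then $g_j=(1+o(1))\binom\nu j/n!$.
\end{theorem}

\subsection{The critical window}

Let $\zeta_j(m)$ be the expected number of placements of degree $j$ in $\FS(X_m,Y_m)$. Then
\[
\zeta_0(m)=n!\,\frac{\binom{\nu-m}{m}}{\binom\nu m},\qquad
\zeta_1(m)=\frac{m^2\,\zeta_0(m)}{\nu-2m+1},\qquad
\frac{\zeta_0(m+1)}{\zeta_0(m)}=\frac{(\nu-2m)(\nu-2m-1)}{(\nu-m)^2}.
\]
In particular $\zeta_0(m)=n!\exp(-(1+o(1))m^2/\nu)$ for $1\ll m\ll\nu$. Let $m_0$ be the largest $m\le\nu/2$ with $\zeta_1(m)\ge\log n$, and let $m_1=m_0+\lceil\sqrt n\rceil$. We call $[m_0,m_1]$ the \emph{window}, and for $m$ in the window we write $p=m/\nu$. Each step in the window multiplies $\zeta_0$ and $\zeta_1$ by $1-(2+o(1))p$. Therefore, throughout the window,
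\begin{equation}\label{eq:window}
np^2=(2+o(1))\log n,\qquad \zeta_0(m)\le\frac{1+o(1)}n,\qquad \zeta_0(m_1)+\zeta_1(m_1)=o(1).
\end{equation}
Two independent copies of $\G(n,p)$ both have exactly $m$ edges with probability $\Omega(1/m)$. So an event of probability $O(n^{-3})$ for them has probability $O(n^{-1.4})$ for $(X_m,Y_m)$. We use this without further comment.

\subsection{Random graph estimates}

\begin{lemma}\label{lem:typ}
For each $\varepsilon>0$ there is $\gamma(\varepsilon)>0$ such that the following holds. Let $X,Y\sim\G(n,p)$ be independent, with $np^2=(2+o(1))\log n$. With probability $1-O(n^{-3})$, both graphs satisfy \textup{(a)--(d)} and every placement $\sigma$ satisfies \textup{(e)}.
\begin{enumerate}
\item[(a)] Every vertex has $(1+o(1))np/k$ neighbors in each $A_i$. Any two vertices have at most $20\log n$ common neighbors.
\item[(b)] Every vertex has a common neighbor with all but at most $10$ other vertices.
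\item[(c)] Any two vertices are joined by at least $np\log n$ paths of length three.
\item[(d)] If $p|S||T|\ge100n$, then at least $p|S||T|/2$ pairs in $S\times T$ are adjacent.
\item[(e)] We have $d(\sigma)\le10n\log n$. In $\Gamma_\sigma$, every set $P$ of at most $\gamma(\varepsilon)n$ positions spans at most $\varepsilon|P|\log n$ edges and meets at most $\varepsilon n\log n$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is Chernoff's bound. For (b), expose the neighborhood of a vertex. For $11$ other vertices to avoid it, $(11-o(1))np$ further pairs must be non-edges. This has probability $n^{-22+o(1)}$, and there are at most $n^{12}$ choices. For (c), expose both neighborhoods and discard their intersection and the two vertices. The number of edges between the remaining sets is binomial with mean $(2+o(1))np\log n$. Part (d) fails for given $S,T$ with probability at most $e^{-7n}$, and there are $4^n$ choices.

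For (e), note that $\Gamma_\sigma\sim\G(n,p^2)$ for fixed $\sigma$. The first bound fails with probability at most $n^{-10n}$. A given set of $s\le\gamma n$ positions spans too many edges with probability at most $(3\gamma/\varepsilon)^{\varepsilon s\log n}$, and meets too many with probability at most $(6\gamma/\varepsilon)^{\varepsilon n\log n}$. For small $\gamma$ these are at most $n^{-10s}$ and $n^{-10n}$. In the first case we sum over the at most $n^{2s}$ choices of the set and its occupants, and in the second over all sets and placements.
\end{proof}

By (a), any third vertex lies on at most $40\log n$ of the paths in (c).

\begin{lemma}\label{lem:most}
Let $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ be independent, and let $s\ge5$. Let $\mathcal P$ be a property of pairs $(X,W)$ with $W\subseteq V(X)$. Suppose that, for each position $x$, it fails with probability at most $n^{-4s}$ when $W$ contains each position other than $x$ independently with probability $q$. Then with probability $1-O(n^{-3})$, for every placement there are at most $3n/s$ people $c$ for which $(X,W_c)$ fails $\mathcal P$.
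\end{lemma}

\begin{proof}
By Markov's inequality, with probability at least $1-n^{1-2s}$ the failure probability given $X$ is at most $n^{-2s}$ for every $x$. Fix such an $X$ and a placement. Each potential edge of $Y$ affects only two of the sets $W_c$. By Finner's generalized H\"older inequality \cite{Fin}, the probability that $j$ given people all fail is at most the product of the square roots of their failure probabilities, hence at most $n^{-sj}$. Take $j=\lceil3n/s\rceil$ and sum over at most $2^nn!$ choices.
\end{proof}

\section{Cubes}\label{sec:cubes}

This section and the next are deterministic. Put
\[
K=2^{40},\qquad \Delta=n^{0.6},\qquad r=n^{0.2},\qquad \ell=n^{0.1}.
\]

\begin{theorem}\label{thm:crit}
Fix $\delta>0$ and put $\theta=\delta n\log n$. For large $n$, the graph $G=\FS(X,Y)$ is Hamiltonian if the following three conditions hold.
\begin{enumerate}
\item[(H1)] The maximum degree of $X$ is at most $\Delta$.
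\item[(H2)] If $\Phi(\sigma)\ge\theta$, then for every transposition $t$ the distance in $G$ from $\sigma$ to $\sigma t$ is at most $\ell$.
\item[(H3)] There is a set $L$ of placements, each assigned two neighbors called its \emph{children}, with all children distinct and outside $L$. The set $L^+$ consisting of $L$ and these children contains only placements of degree at most $n^{0.9}$. Moreover,
\[
|N_G(S)\setminus L^+|\ge K|S|\qquad\text{for all }S\subseteq\{\sigma\notin L:\Phi(\sigma)\le21\theta\}.
\]
\end{enumerate}
\end{theorem}

We assume (H1)--(H3) until the end of Section~\ref{sec:construction}. By (H1), a transposition changes each of $d$, $d_i$, and $\Phi$ by at most $2\Delta$.

\subsection{Matchings in one block}

Let $G_i$ be the graph whose vertices are the injections $\rho:A_i\to V(Y)$ and whose edges are the friendly swaps inside $A_i$. It is bipartite, by the parity of the number of inversions. The graph $\Gamma_\rho$ on $A_i$ and its number of edges $d_i(\rho)$ are defined as for placements.

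\begin{lemma}\label{lem:weights}
The edges of $G_i$ have weights $w\ge n^{-3}$ such that the total weight at each $\rho$ lies between $1-e^{-d_i(\rho)/(4\Delta)}$ and $1$.
\end{lemma}

\begin{proof}
For a graph $\Gamma$, let $\mu(\Gamma,z)=\sum_M(-z)^{|M|}$, summed over all matchings $M$ of $\Gamma$. Suppose $\Gamma$ has maximum degree at most $\Delta$ and $0\le z\le z_0:=1/(4\Delta)$. As in Heilmann and Lieb \cite{HL}, the recursion
\[
\mu(\Gamma,z)=\mu(\Gamma-x,z)-z\sum_{y\sim x}\mu(\Gamma-x-y,z)
\]
shows by induction that $0<\frac12\mu(\Gamma-x,z)\le\mu(\Gamma,z)\le\mu(\Gamma-x,z)\le1$. Also
\begin{equation}\label{eq:der}
-\frac{\partial}{\partial z}\mu(\Gamma,z)=\sum_{xy\in E(\Gamma)}\mu(\Gamma-x-y,z).
\end{equation}
The right side lies between $e(\Gamma)\mu(\Gamma,z)$ and $e(\Gamma)$, so $1-ze(\Gamma)\le\mu(\Gamma,z)\le e^{-ze(\Gamma)}$.

Give the edge from $\rho$ to $\rho(x\,y)$ the weight
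\[
w=\int_0^{z_0}\mu(\Gamma_\rho-x-y,z)\,dz.
\]
The swap does not change $\Gamma_\rho-x-y$, so both ends of the edge assign it the same weight. The integrand is at least $1/2$ for $z\le n^{-2}$, so $w\ge n^{-3}$. By \eqref{eq:der}, the total weight at $\rho$ is exactly $1-\mu(\Gamma_\rho,z_0)$.
\end{proof}

The tiny deficit in these weights can be absorbed by a very sparse set of unmatched vertices.

\begin{lemma}\label{lem:match}
There are a set $R_i\subseteq V(G_i)$, whose members have pairwise Hamming distance greater than $r$, and a matching of $G_i$ that covers every $\rho\notin R_i$ with $d_i(\rho)\ge n$.
\end{lemma}

\begin{proof}
Select each injection independently with probability $n^{-3r}$. Let $R_i$ consist of the selected injections with no other selected injection within Hamming distance $r$. Note that a Hamming ball of radius $r$ has at most $n^{2r}$ elements.

Fix $\rho$ and $h=n^{0.25}$ disjoint transpositions of $A_i$. Applying an even number of them to $\rho$ gives $2^{h-1}$ injections, among which we can find $2^{h-1}n^{-4r}$ at pairwise Hamming distance greater than $2r$. These lie in $R_i$ independently, each with probability at least $n^{-3r}/2$. So none of them does with probability at most $\exp(-2^{h-2}n^{-7r})$. There are at most $n^{2n}$ choices of $\rho$ and the transpositions, so we can fix an $R_i$ for which this never happens. If $d_i(\rho)\ge n$, then $\Gamma_\rho$ has a matching of size $n/(2\Delta)\ge h$. Hence $G_i$ has a path of even length at most $h$ from $\rho$ to $R_i$.

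We check Hall's condition. Let $S$ be a set of injections on one side of $G_i$, all outside $R_i$ and all with $d_i\ge n$. Let $S'$ be the rest of that side. The path from a member of $S$ to $R_i$ contains an edge from $N(S)$ to $S'$. Each such edge arises from at most $n^{2h}$ members of $S$, so there are at least $n^{-2h}|S|$ of them. Summing the weights of Lemma~\ref{lem:weights} over the edges at $N(S)$ gives
\[
|N(S)|\ge\bigl(1-e^{-n^{0.4}/4}\bigr)|S|+n^{-3-2h}|S|\ge|S|.
\]
So the required vertices on either side can be covered by a matching. By the Mendelsohn--Dulmage theorem, a single matching covers those on both sides.
\end{proof}

Fix such a matching for each $i$, and discard any pair in which both injections have $d_i<n$. A placement is \emph{matched} if all $k$ of its restrictions to blocks are covered. Replacing any of these restrictions by their partners produces $2^k$ placements, which span a $k$-dimensional hypercube in $G$. We call these hypercubes the \emph{cubes}; they partition the matched placements. A matched placement has degree at least $n/2$, so neither it nor any of its neighbors lies in $L^+$.

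\subsection{A tree of cubes}

Let $H$ be the graph on the cubes in which two cubes are adjacent if an edge of $G$ joins them. A neighbor of a cube $Q$ is determined by a swap and by the states, within $Q$, of the at most two blocks that the swap touches. Thus $H$ has maximum degree at most $2n^2$.

Give each edge $QQ'$ of $H$ the capacity $n^{-2}$. If $Q$ and $Q'$ use the same matched pair in every block except $A_1$, add
\[
\sum_{\rho\rho'}\frac{8}{\max(d_1(\rho),d_1(\rho'))},
\]
where the sum is over the edges of $G_1$ that join their two pairs in $A_1$. The total capacity at any cube is at most $2+2\cdot8=18$.

\begin{lemma}\label{lem:local}
Let $\sigma,\tau$ be matched placements at distance at most $2k+1$ in $G$, with $\Phi(\sigma)\ge\theta/2$. Every cut of $H$ that separates their cubes has capacity at least $1$.
\end{lemma}

\begin{proof}
Fix a shortest path from $\sigma$ to $\tau$. For each $i$, consider the swaps $s_i$ in $\Gamma_\sigma[A_i]$ that avoid all positions used by the path and satisfy $(\omega s_i)|_{A_i}\notin R_i$ for every vertex $\omega$ of the path. Since $R_i$ is separated, the second requirement excludes at most one swap for each $\omega$. So the number of choices is at least
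\[
d_i(\sigma)-O(\Delta)\ge\tfrac12\max(d_i(\sigma),d_i(\tau))\ge\theta/4.
\]
Choose the $s_i$ uniformly and independently. Starting at $\sigma$, apply $s_1,\dots,s_k$, then the swaps of the path, and then $s_k,\dots,s_1$. This is a walk of at most $4k+1$ steps to $\tau$, and all its vertices are matched. One of its steps must cross the cut.

Fix an edge $QQ'$ of $H$. The first and last steps take place in $A_1$, and each uses a given edge $\rho\rho'$ of $G_1$ with probability at most $4/\max(d_1(\rho),d_1(\rho'))$. Every other step has an end at which both $s_1$ and $s_2$ have been applied. At most four values of $s_1$, and four of $s_2$, allow that end to lie in $Q\cup Q'$. So such a step uses $QQ'$ with probability $O(\theta^{-2})=o(n^{-2})$. The expected number of steps that use $QQ'$ is therefore at most its capacity. Now sum over the cut.
\end{proof}

\begin{lemma}\label{lem:tree}
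There is a tree $\T$ in $H$ of maximum degree at most $39$ that contains the cube of every matched placement with $\Phi\ge20\theta$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:LNSS}, applied after truncating the capacities at $1$, it suffices to show that a cut separating two such placements $\sigma,\sigma'$ has capacity at least $1$.

Choose a uniformly random set $P$ of positions, and let $P'=\{x\notin P:\sigma'(x)\notin\sigma(P)\}$. An edge of $\Gamma_\sigma[A_i]$ lies inside $P$ with probability $1/4$, and an edge of $\Gamma_{\sigma'}[A_i]$ lies inside $P'$ with probability at least $1/16$. Each of these events depends on at most four coin flips, and each flip affects at most $2\Delta$ events. By Chebyshev's inequality we can choose $P$ so that all $2k$ counts are at least $\theta$.

Some placement $\sigma''$ agrees with $\sigma$ on $P$ and with $\sigma'$ on $P'$. Pass from $\sigma$ to $\sigma''$ by transpositions outside $P$, and then to $\sigma'$ by transpositions outside $P'$. We have $\Phi\ge\theta$ throughout. By (H2), there is thus a walk in $G$ from $\sigma$ to $\sigma'$ on which $\Phi\ge0.9\theta$.

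Replace each unmatched vertex of this walk by a matched placement at distance $k$, obtained by making one swap in each block so as to avoid the sets $R_i$. Consecutive placements are now at distance at most $2k+1$ and have $\Phi\ge\theta/2$. The cut separates some consecutive pair, and Lemma~\ref{lem:local} applies.
\end{proof}

\section{Construction}\label{sec:construction}

Let $U$ be the set of placements outside the cubes of $\T$. Then $L^+\subseteq U$, and $U$ has equally many even and odd members. We will cover $U$ by paths whose ends attach to cubes, so that each cube receives either no ends or one end of each parity. We do this fractionally first. Let $G'=G-L^+$.

\subsection{Isoperimetry}

\begin{lemma}\label{lem:iso}
If $S\subseteq V(G')$ and $|S|\le n!/2$, then at least $n^{-3\ell}|S|$ edges of $G'$ leave $S$.
\end{lemma}

\begin{proof}
Let $b$ be the number of these edges. A uniformly random permutation $g$ satisfies $\mathbb E|Sg\setminus S|\ge|S|/2$, and $g$ is a product of fewer than $n$ transpositions. So there is a transposition $t$ such that $\sigma t\notin S$ for at least $|S|/(2n)$ placements $\sigma\in S$.

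If such a $\sigma$ has $\Phi(\sigma)\ge\theta$, then the path to $\sigma t$ given by (H2) stays in $G'$ and leaves $S$. This accounts for at most $bn^{2\ell}$ placements. For the others, let $S_j=\{\sigma\in S:\Phi(\sigma)\le\theta+2j\Delta\}$. For $j\le r$, condition (H3) gives $K|S_j|\le|S_{j+1}|+b$, so $|S_0|\le b+K^{-r}|S|$. Altogether $|S|/(2n)\le bn^{2\ell}+b+K^{-r}|S|$, which implies the claim.
\end{proof}

\subsection{A forest leading out of $U$}

Let $U^+$ consist of the placements that have $\Phi\le21\theta$ or have some restriction within Hamming distance $r/4$ of the corresponding $R_i$. Every member of $U$ has $\Phi<20\theta$ or has a restriction in some $R_i$. Hence
\begin{equation}\label{eq:far}
\text{every placement outside $U^+$ is at distance at least $r/8$ from $U$ in $G$.}
\end{equation}

\begin{lemma}\label{lem:children}
Each placement in $U^+\setminus L$ can be assigned $2^{35}$ neighbors outside $L^+$, again called its children, so that all children are distinct.
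\end{lemma}

\begin{proof}
Suppose that $\Phi(\sigma)>21\theta$ and that $\sigma|_{A_i}$ is within Hamming distance $r/4$ of $\rho\in R_i$. At least $n$ swaps in $\Gamma_\sigma[A_i]$ avoid the positions where $\sigma$ and $\rho$ differ. The result of such a swap lies outside $L^+$ and determines $\rho$, since $R_i$ is separated. It differs from $\rho$ at both swapped positions, so it arises from at most $r^2$ such $\sigma$. Thus every set $S$ of such placements satisfies $|N_G(S)\setminus L^+|\ge n^{0.6}|S|$.

Together with (H3), this covers $U^+\setminus L$ by $k+1$ classes, in each of which all subsets expand by a factor of at least $K$. So all subsets of $U^+\setminus L$ expand by a factor of at least $K/(k+1)\ge2^{35}$. Apply Hall's theorem.
\end{proof}

For $\sigma\in U$ put $\bar\sigma=\sigma$. For $\sigma\notin U$, let $\bar\sigma$ be its neighbor in its cube in the direction of $A_1$. Form a digraph with an arc $\sigma\to\tau$ whenever $\tau$ is a child of $\bar\sigma$. All in-degrees are at most one, so the directed cycles, including loops, are vertex-disjoint. They avoid $L^+$, because members of $L$ are not children. Delete one arc from each cycle, and call the resulting forest $F$. In $F$, each $\sigma\in L$ has two outgoing arcs, and each $\sigma$ with $\bar\sigma\in U^+\setminus L$ has at least $2^{34}$. Order $U$ so that all arcs of $F$ within $U$ point forward.

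\subsection{Covering $U$}

For a function $f$ on the edges of $G$, write $f(\sigma)$ for its sum over the edges at $\sigma$.

\begin{lemma}\label{lem:flow}
There is a function $f:E(G)\to\{0,1\}$ with the following properties.
\begin{enumerate}
\item[(i)] For $\sigma\in U$ we have $f(\sigma)=2$.
\item[(ii)] For $\sigma\in U$, the edges from $\sigma$ to earlier members of $U$ have total weight at most $1$.
\item[(iii)] In each cube of $\T$, the sums of $f(\sigma)$ over the even and over the odd vertices are equal and are at most $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Orient every edge from its even end to its odd end. Then (i)--(iii) describe a network flow. Even members of $U$ supply two units, and odd members demand two. Each cube is an arc of capacity one, entered through its odd vertices and left through its even vertices. Condition (ii) is imposed by one further arc of capacity one at each member of $U$. By the integrality of flows, it suffices to find $f$ with values in $[0,1]$. We take $f=f_0+f_1+f_2$.

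\emph{A small uniform weight.} Let $f_0$ be $\beta=n^{-3}$ on the edges of $G'$, and $0$ elsewhere. Whether a swap is available depends on at most two of the $k$ coordinates of a cube. Hence for every cube $Q$,
\begin{equation}\label{eq:bal}
\sum_{\sigma\in Q}\sgn(\sigma)f_0(\sigma)=\beta\sum_{\sigma\in Q}\sgn(\sigma)d(\sigma)=0.
\end{equation}

\emph{Weight sent along the forest.} We work downward from the roots of $F$. A placement $\sigma$ receives an amount $a(\sigma)$ along its incoming arc, with $a(\sigma)=0$ at a root. It divides the amount
\[
b(\sigma)=\begin{cases}
2-f_0(\sigma)-a(\sigma)&\text{if }\sigma\in U,\\
a(\sigma)&\text{if }\sigma\notin U\text{ and }\bar\sigma\in U^+,\\
0&\text{otherwise}
\end{cases}
\]
equally among its outgoing arcs. By induction $0\le b\le2$. Members of $L$ have $a=0$, their children have $a=1$ and $f_0=0$, and all other placements have $a\le2^{-33}$.

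Define $f_1$ by putting the amount carried by each arc $\sigma\to\tau$ on the edge $\bar\sigma\tau$ of $G$. Then $f_1(\sigma)=a(\sigma)+b(\bar\sigma)$, so $f_0+f_1$ satisfies (i). Put $\xi(\sigma)=\sgn(\sigma)(a(\sigma)-b(\sigma))$ for $\sigma\notin U$, and $\xi=0$ on $U$. In every cube $Q$ of $\T$,
\begin{equation}\label{eq:imb}
\sum_{\sigma\in Q}\sgn(\sigma)f_1(\sigma)=\sum_{\sigma\in Q}\xi(\sigma).
\end{equation}

If $\xi(\sigma)\ne0$, then $\bar\sigma\notin U^+$. The ends of an arc of $F$ are at distance at most two in $G$. So by \eqref{eq:far}, the $r/20$ nearest ancestors of $\sigma$ lie outside $U$. Each passes at most a $2^{-34}$ fraction of what it receives along any one arc. Therefore $|\xi|\le2^{-r}$ everywhere.

\emph{The correction.} Since $G$ is bipartite, $\sum_\sigma\sgn(\sigma)(f_0+f_1)(\sigma)=0$. The balanced set $U$ contributes zero to this sum, so \eqref{eq:bal} and \eqref{eq:imb} give $\sum_\sigma\xi(\sigma)=0$. Consider any cut of $G'$, with smaller side $S$. By Lemma~\ref{lem:iso},
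\[
\Bigl|\sum_{\sigma\in S}\xi(\sigma)\Bigr|\le2^{-r}|S|\le\beta\, e_{G'}(S,V(G')\setminus S).
\]
By the max-flow min-cut theorem, there is a function $f_2:E(G')\to[-\beta,\beta]$ with $\sgn(\sigma)f_2(\sigma)=-\xi(\sigma)$ for all $\sigma$. Extend it by zero.

Now $f=f_0+f_1+f_2$ is nonnegative, satisfies (i), and has equal sums in (iii). The edges from $L$ to its children have weight $1$, and all other edges have weight at most $2^{-32}+2\beta$. The sum in (ii) is $a(\sigma)\le1$ if $\sigma\in L^+$, and is at most $2^{-33}+2\beta n^2$ otherwise. The sums in (iii) are at most $2^{29}(2^{-32}+2\beta n^2)<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Take the edges with $f=1$, and discard those lying inside a cube of $\T$. Every vertex of $U$ has degree two in the resulting subgraph. No cycle lies inside $U$, since its last vertex would violate (ii). Each cube of $\T$ meets either none of these edges or exactly two, one at an even vertex and one at an odd vertex. In the second case, call these two vertices the \emph{ports} of the cube. In the first case, choose any two adjacent vertices of the cube as ports, and add the edge between them.

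Let $QQ'$ be an edge of $\T$, arising from a swap $\sigma\tau$. At least $k-2$ blocks are untouched by this swap, and on these blocks $\sigma$ and $\tau$ have the same restrictions and hence the same partners. So there are $2^{k-3}$ vertex-disjoint $4$-cycles, each made of an edge of $Q$, an edge of $Q'$, and two edges between the cubes. Greedily choose one such $4$-cycle for every edge of $\T$, so that the chosen cycles are disjoint and avoid the ports. This marks a matching of at most $39$ edges in each cube.

By Theorem~\ref{thm:DG}, each cube has a Hamilton path between its ports that contains its marked edges. Adding these paths gives a $2$-factor of $G$. Each cube of $\T$ lies within one of its cycles, and each of its cycles contains such a cube.

Finally, go through the edges of $\T$. If the two corresponding marked edges lie on different cycles, replace them by the other two edges of their $4$-cycle, which merges those cycles. Since $\T$ is connected, a single cycle remains at the end.
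\end{proof}

\section{Expansion}\label{sec:expansion}

In this section $m$ lies in the window and $(X,Y)=(X_m,Y_m)$. We verify (H3). The idea is that a swap usually creates many new swaps at both of its positions. From a placement with few swaps, this leaves a trace that shows which swap was made.

Put $\lambda=10^{-3}\log n$. For a set $A$ of positions, call a swap $xy$ at $\sigma$ \emph{$A$-lively} if both $x$ and $y$ have at least $\lambda$ neighbors in $A$ in the graph $\Gamma_{\sigma(x\,y)}$. When $A=V(X)$ we say \emph{lively}.

\begin{lemma}\label{lem:lively}
With probability $1-O(n^{-0.8})$, the following hold.
\begin{enumerate}
\item[(i)] Every placement $\sigma$ with $d(\sigma)\ge2$ has more than $\max(1,d(\sigma)/4)$ lively swaps.
\item[(ii)] For every placement and every $i$, all but at most $500n$ swaps are $A_i$-lively.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix an $X$ satisfying Lemma~\ref{lem:typ}(a), and fix $A\in\{V(X),A_1,\dots,A_k\}$. By Lemma~\ref{lem:typ}(e) we need only count placements of degree $d\le10n\log n$. Fix a placement and use it to identify people with positions, so that its swap graph is $X\cap Y$. For a subgraph $\Gamma\subseteq X$ with $d$ edges,
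\[
\mathbb P(X\cap Y=\Gamma)=\frac{\binom{\nu-m}{m-d}}{\binom\nu m}\le\frac{\zeta_0(m)}{n!}(2p)^d.
\]
Given this event, $Y\setminus X$ is a uniformly random set of $m-d$ non-edges of $X$.

For an oriented edge $(x,y)$ of $X$, define its \emph{test set}
\[
T(x,y)=\{yz: z\in N_X(x)\cap A,\ z\ne y,\ yz\notin E(X)\}.
\]
It has size $(1+o(1))p|A|$, and every pair lies in at most $40\log n$ test sets. Each swap that is not $A$-lively has an orientation with $|Y\cap T(x,y)|<\lambda$. Fix these orientations.

Choose a maximal sequence of these oriented swaps in which each test set has at least $0.99p|A|$ pairs outside the earlier ones. Let $b_1$ be its length, and let $T$ be the union of its test sets. Let $b_2$ be the number of remaining swaps that are not $A$-lively, and let $g$ be the number of $A$-lively swaps. Then $d=g+b_1+b_2$, and $b_1\ge1$ unless $b_2=0$.

We have $|Y\cap T|\le\lambda b_1$ and $|T|\ge0.99p|A|b_1$. For a fixed such $T$, the conditional mean of $|Y\cap T|$ is at least $1.97b_1\log n$ if $A=V(X)$, and at least $0.065b_1\log n$ if $A$ is a block. By Chernoff's bound, the conditional probability of $|Y\cap T|\le\lambda b_1$ is at most $n^{-\alpha b_1}$, where $\alpha=1.95$ and $\alpha=0.05$, respectively.

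By maximality, each of the remaining $b_2$ test sets shares at least $0.005p|A|$ pairs with $T$. Since $|T|\le1.01p|A|b_1$, at most $C_1b_1\log n$ edges of $X$ have such a test set, where $C_1$ is an absolute constant. Put $\Lambda=2pm=(2+o(1))n\log n$. The expected number of placements with parameters $g,b_1,b_2$ is at most
\begin{multline}\label{eq:count}
\zeta_0(m)\,\frac{m^g}{g!}\,\frac{(2m)^{b_1}}{b_1!}\,\frac{(C_1b_1\log n)^{b_2}}{b_2!}\,(2p)^d\,n^{-\alpha b_1}\\
\le\zeta_0(m)\,\frac{\Lambda^g}{g!}\,\frac{(2e\Lambda)^{b_1}}{b_1!}\,n^{-\alpha b_1-0.49b_2},
\end{multline}
where we used $b_1^{b_2}/b_2!\le e^{b_1}$.

For $A=V(X)$, by \eqref{eq:window} this is at most $n^{-0.99+1.01g-0.9b_1-0.49b_2}$. If (i) fails, then $b_1\ge1$, and either $g\le1$ or $g\le(b_1+b_2)/3$. The sum over all such parameters is $O(n^{-0.88})$.

For a block, the sum of \eqref{eq:count} over $g$ is at most $e^{(1+2e)\Lambda}n^{-0.05(b_1+b_2)}\le n^{20n-0.05(b_1+b_2)}$. Summing over $b_1+b_2>500n$ proves (ii).
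\end{proof}

\begin{proposition}\label{prop:H3}
There is an absolute constant $\delta>0$ such that, with probability $1-O(n^{-0.8})$, either $G$ has a vertex of degree less than two or \textup{(H3)} holds.
\end{proposition}

\begin{proof}
Assume that $G$ has minimum degree at least two and that Lemmas~\ref{lem:typ} and~\ref{lem:lively} apply. Put $K^*=(2k+1)K$ and $L=\{\sigma:d(\sigma)\le4K^*\}$. As children of $\sigma\in L$, take the results of two lively swaps. They have degree between $\lambda$ and $n^{0.9}$, so they are not in $L$.

Call a position \emph{heavy} for $\tau$ if it has degree at least $\lambda$ in $\Gamma_\tau$. A lively swap that leads to $\tau$ takes place at two positions that are heavy for $\tau$. A child of $\sigma\in L$ has exactly two heavy positions, since its other positions have degree at most $4K^*+2$. So only one lively swap leads to it. It follows that the children are distinct, and that no lively swap from outside $L$ leads into $L^+$.

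Let $\Psi_i(\sigma)$ be the number of edges of $\Gamma_\sigma$ that meet $A_i$. We choose small constants $\delta_0,\delta_1,\delta$, in this order. Every $\sigma\notin L$ with $\Phi(\sigma)\le21\theta$ lies in one of the following $2k+1$ classes. It suffices to show that $|N_G(S)\setminus L^+|\ge K^*|S|$ whenever $S$ lies within one class.

\emph{The class $4K^*<d(\sigma)\le\delta_0n\log n$.} Let each such $\sigma$ send weight $4/d(\sigma)$ along each lively swap, so that it sends at least $1$ in total. We claim that each $\tau$ receives at most $1/K^*$. Let $s$ be the number of heavy positions of a receiving $\tau$. Then $2\le s\le2d(\tau)/\lambda\le4000\delta_0n$.

If $s=2$, there is only one sender, and the claim holds. Suppose $s\ge3$. In any sender, at least $s-2$ positions have degree at least $\lambda-2$, so $d(\sigma)\ge s\lambda/7$. Take $\varepsilon=1/(28000K^*)$, and choose $\delta_0$ with $4000\delta_0\le\gamma(\varepsilon)$. By Lemma~\ref{lem:typ}(e) there are at most $\varepsilon s\log n$ senders. So $\tau$ receives at most $28\varepsilon\log n/\lambda=1/K^*$.

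\emph{The class $d(\sigma)>\delta_0n\log n$ and $\Psi_i(\sigma)\le\delta_1n\log n$.} Such a $\sigma$ has at least $\frac12\delta_0n\log n$ swaps that are $A_i$-lively. For a resulting $\tau$, the swap meets the set of positions with at least $\lambda$ neighbors in $A_i$ in $\Gamma_\tau$. This set has size at most $2\Psi_i(\tau)/\lambda\le4000\delta_1n$. If $\delta_1$ is small enough, then by Lemma~\ref{lem:typ}(e) it meets at most $\delta_0n\log n/(2K^*)$ edges of $\Gamma_\tau$. Double counting gives the required expansion.

\emph{The class $\Psi_i(\sigma)>\delta_1n\log n$ and $d_i(\sigma)\le21\theta$.} Such a $\sigma$ has at least $\frac12\delta_1n\log n$ swaps that are $A_i$-lively and meet $A_i$. For a resulting $\tau$, the swap meets the set of positions of degree at least $\lambda$ in $\Gamma_\tau[A_i]$. This set has size at most $2d_i(\tau)/\lambda\le44000\delta n$. If $\delta$ is small enough, it meets at most $\delta_1n\log n/(2K^*)$ edges of $\Gamma_\tau$, and we conclude as before.
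\end{proof}

\section{Movability}\label{sec:mov}

We now verify (H2), using a quantitative form of Krishnan's movability \cite{Kri}. Implied constants in this section do not depend on the placement.

\begin{definition}
A placement is \emph{$j$-movable} if the following holds. Let $a$ be a person, let $z$ be a position adjacent to that of $a$, and let $b$ be the occupant of $z$. Let $S$ be a set of at most $j$ people other than $a,b$. Then some sequence of $O(\log^2n)$ friendly swaps brings $a$ to $z$ and involves nobody in $S$.
\end{definition}

As in \cite{Kri}, we move $a$ by finding a path $a,s_1,s_2,b$ in $Y$ and bringing $s_1$ and $s_2$ to neighbors of $z$ without disturbing $a$, $b$, or $S$. Then $s_2$, $s_1$, and $a$ can step onto $z$ in turn. Moves are converted into exchanges by the following argument from \cite[Section 3]{Kri}.

\begin{lemma}\label{lem:odd}
Suppose $u$ and $v$ occupy consecutive positions on a cycle of length $2j+1$ in $X$. Suppose that $T$ friendly swaps, none involving $u$ or $v$, fill the rest of the cycle with common friends of $u$ and $v$. Then $2T+4j^2$ friendly swaps suffice to exchange $u$ and $v$ and return everybody else to their original positions.
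\end{lemma}

\begin{proof}
After filling the cycle, let $u$ and $v$ take turns passing all $2j-1$ common friends, both traveling in the same direction. Each turn shifts the common friends by one step and reverses the order of $u$ and $v$. After $2j+1$ turns, the only change is that $u$ and $v$ are exchanged. Now undo the first $T$ swaps.
\end{proof}

\subsection{In the window}

Say that a set $W$ of positions has a \emph{core} if there is $W^*\subseteq W$ with $|W\setminus W^*|\le\sqrt{\log n}$ such that $X[W^*]$ has diameter at most $2\log n$, even after the deletion of any one vertex.

\begin{lemma}\label{lem:core}
For $m$ in the window, with probability $1-O(n^{-1.4})$, for every placement the set $W_c$ has a core for all but $o(n)$ people $c$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:most} with $q=p$. Except with probability $e^{-n^{0.4}}$, the random set $W$ has size $M=(1+o(1))np$. Then $X[W]\sim\G(M,p)$, where $M=n^{1/2+o(1)}$ and $Mp=(2+o(1))\log n$.

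Call $D\subseteq W$ \emph{poor} if $|D|\le M/8$ and $D$ has fewer than $3|D|$ neighbors in $W\setminus D$. The expected number of poor sets of size $j$ is at most
\[
\binom Mj\sum_{i<3j}\binom Mi(pj)^i(1-p)^{j(M-4j)}\le M^j(eMp)^{3j}e^{-jMp/2}=n^{-(1/2-o(1))j}.
\]
Also, except with probability $4^Me^{-pM^2/100}$, any two disjoint subsets of $W$ of size $M/10$ are joined by an edge. So with probability at least $1-n^{-0.4\sqrt{\log n}}$, this last property holds and all poor sets have size less than $\sqrt{\log n}$.

Let $D$ be a largest poor set, or the empty set if there is none, and put $W^*=W\setminus D$. A nonempty $D'\subseteq W^*$ of size at most $M/9$ has at least $3|D'|$ neighbors in $W^*\setminus D'$, since otherwise $D\cup D'$ would be poor. So even after one vertex is deleted, balls in $X[W^*]$ triple in size at each step until they exceed $M/9$. Any two such balls intersect or are joined by an edge. Thus $W^*$ is a core.
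\end{proof}

\begin{proposition}\label{prop:H2}
Fix $\delta>0$. For $m$ in the window, \textup{(H2)} holds with probability $1-O(n^{-1.4})$.
\end{proposition}

\begin{proof}
Assume that Lemmas~\ref{lem:typ} and~\ref{lem:core} apply. We first show that every $\sigma$ with $d(\sigma)\ge\theta/2$ is $2$-movable. Fix $a,z,b,S$ as in the definition.

Call a person $c$ a \emph{carrier} if $W_c$ has a core $W_c^*$, and both $z$ and the position of $c$ have more than $2\sqrt{\log n}$ neighbors in $W_c$. Both positions then have at least two neighbors in $W_c^*$. By Lemma~\ref{lem:typ}(e) with $\varepsilon=\delta/4$, more than $\gamma n$ positions have degree greater than $2\sqrt{\log n}$ in $\Gamma_\sigma$, where $\gamma=\gamma(\delta/4)$. By Lemma~\ref{lem:typ}(d), all but $O(n/\log n)$ people have more than $2\sqrt{\log n}$ friends on $N_X(z)$. So there are at least $\gamma n/2$ carriers.

Call a person \emph{portable} if their position lies in $W_c^*$ for at least $n^{0.4}$ carriers $c$. By Lemma~\ref{lem:typ}(d), all but $O(1/p)$ people are friends with at least $\gamma np/4$ carriers. The sets $W_c\setminus W_c^*$ have total size at most $n\sqrt{\log n}$. Hence only $O(\sqrt{\log n}/p)=o(np)$ people are not portable. By Lemma~\ref{lem:typ}(c), there is a path $a,s_1,s_2,b$ in $Y$ with $s_1,s_2$ portable and outside $S$.

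Choose a carrier $c$ whose core contains the position of $s_1$, such that $c$ is neither equal to nor a friend of anyone in $S\cup\{a,b,s_2\}$. Since $c$ is a friend of $s_1$, the codegree bound shows that this excludes only $O(\log n)$ carriers. Take a shortest path in $X[W_c^*]$ from the position of $s_1$ to a neighbor of $z$. To advance $s_1$ by one step along it, walk $c$ to the next position of the path, through $W_c^*$ and avoiding $s_1$, and then swap the two. Every other occupant of $W_c^*$ is a friend of $c$, so all these swaps are friendly. In total we use $O(\log^2n)$ swaps.

Next choose a carrier for $s_2$ that is neither equal to nor a friend of anyone in $S\cup\{a,b,s_1\}$, or anyone who has moved so far. This excludes $O(\log^3n)$ carriers. The new carrier and its friends are still in their original positions, so it can bring $s_2$ next to $z$ in the same way. Three more swaps bring $a$ to $z$.

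Now let $\Phi(\sigma)\ge\theta$, and let $u,v$ be any two people. We exchange them by $O(\log^2n)$ swaps, during which the degree stays above $\theta/2$.

Suppose first that $u,v$ have a common friend and stand on an edge that lies in a triangle. Move the common friend to the third vertex of the triangle, along a path of length three that avoids $u$ and $v$, taking $S=\{u,v\}$. Then apply Lemma~\ref{lem:odd}.

Suppose next only that $u,v$ have a common friend. By Lemma~\ref{lem:typ}(a)--(c), their positions are joined by a path of length three in which every edge lies in a triangle, and each inner occupant has a common friend with $u$ and a common friend with $v$. Indeed, these conditions exclude only $O(np)$ paths. Five exchanges of the first kind along this path transpose $u$ and $v$.

In general, choose a person $w$ who has a common friend with each of $u$ and $v$, and use $(u\,v)=(u\,w)(v\,w)(u\,w)$.
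\end{proof}

\subsection{Unequal densities}

The next proof is Krishnan's arm construction \cite{Kri}, with the lengths of all paths controlled.

\begin{proposition}\label{prop:asym}
Let $C$ be a sufficiently large constant, and let $X\sim\G(n,p)$ and $Y\sim\G(n,q)$ be independent, where $p\le q$ and $pq=C\log n/n$. With high probability, any two placements that differ by a transposition are at distance $O(\log^5n)$ in $G$.
\end{proposition}

\begin{proof}
Call a set $W$ of positions \emph{linking} if the following holds. For any distinct positions $x,y$ and any set $B$ of at most $100\log n$ positions, there are $x$--$y$ paths of both parities, with lengths between $3$ and $4\log n$, whose inner vertices lie in $W\setminus B$.

We claim that the random set $W$ of Lemma~\ref{lem:most} is linking with probability at least $1-n^{-100}$. By Chernoff's bound and union bounds, with this probability $M=|W|$ is at least $nq/2$ and the following hold.
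\begin{itemize}
\item Every set $D$ of at most $1/p$ positions has at least $|D|Mp/10$ neighbors in $W\setminus D$.
\item Any two disjoint subsets of $W$ of size $M/100$ are joined by an edge.
\end{itemize}
Here $Mp\ge(C/2)\log n$. Starting from $x$ and from $y$ in parallel, grow pairwise disjoint layers in $W\setminus B$, in which each vertex has a neighbor in the previous layer. By the first property, the sizes can double until they reach $\lfloor1/p\rfloor$. We may then insert one more layer of that size on one side to adjust the parity, and end each side with a layer of size $M/100$. The second property joins the last two layers. This proves the claim.

Call $c$ a \emph{carrier} if $W_c$ is linking. By Lemma~\ref{lem:most}, with high probability every placement has at least $n/2$ carriers. In particular $V(X)$ is linking. Put $t=\lceil3q^{-1}\log n\rceil$, so that $t\le4nq/C$. With high probability, $Y$ has minimum degree at least $nq/2$, any two people have at least $4\log n$ common friends, and any two disjoint sets of $t$ people are joined by an edge.

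We show that every placement is $(4\log n)$-movable. Fix $a,z,b,S$, and split the carriers outside $S\cup\{a,b\}$ into three nearly equal sets. All but at most $3t$ people have a friend in each of the three sets. Choose disjoint sets of $t$ such people, outside $S\cup\{a,b\}$, among the friends of $a$ and among the friends of $b$. An edge between these sets gives a path $a,s_1,s_2,b$. We can then choose carriers $c_1,c_2$ outside $S\cup\{a,b\}$, with $c_i$ a friend of $s_i$, so that $s_1,s_2,c_1,c_2$ are distinct.

For $i=1,2$, use the linking property of $W_{c_i}$ to choose a neighbor $y_i\in W_{c_i}$ of $z$, two paths from $y_i$ to the position of $s_i$, and a path from the position of $c_i$ to $y_i$. Each time, let $B$ contain the positions of $S\cup\{a,b,s_1,s_2,c_1,c_2\}$ and everything chosen earlier. The first two paths form a cycle. Walk $c_i$ to $y_i$, and then around this cycle repeatedly until $s_i$ stands on $y_i$. This takes $O(\log^2n)$ friendly swaps. Three more swaps bring $a$ to $z$.

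Finally, every edge of $X$ lies on an odd cycle of length at most $4\log n+1$. Bring common friends of its two occupants onto the rest of this cycle one at a time, along short paths, protecting those already in place. By Lemma~\ref{lem:odd}, the two occupants can be exchanged by $O(\log^4n)$ swaps. Since $X$ has diameter $O(\log n)$, every transposition is a product of $O(\log n)$ such exchanges.
\end{proof}

\section{Endgame}\label{sec:end}

\subsection{Locating the hitting time}

It remains to show that the minimum degree does not reach two before the window.

\begin{lemma}\label{lem:second}
With high probability, $\FS(X_{m_0},Y_{m_0})$ has a vertex of degree one.
\end{lemma}

\begin{proof}
Write $m=m_0$, and let $Z$ be the number of such vertices, so that $\mathbb EZ=\zeta_1(m)\ge\log n$. We compute $\mathbb EZ^2$ using the Johnson scheme on the $m$-subsets of $E(K_n)$; see \cite[Chapter 6]{GM} for the facts below.

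The space of functions on these subsets decomposes as $V_0\oplus\dots\oplus V_m$. As a representation of $S_\nu$, the sum $V_0\oplus\dots\oplus V_j$ is isomorphic to the space of functions on $j$-subsets. Hence $\dim V_j=\binom\nu j-\binom\nu{j-1}$, and the subspace of $V_j$ that is invariant under relabeling by $S_n$ has dimension $g_j-g_{j-1}$, where $g_{-1}=0$.

Let $B_0$, $B_1$, and $J$ be the $0/1$ matrices of the relations that two subsets share exactly $0$, $1$, and $m-1$ elements. On $V_j$, the eigenvalue of $B_0$ is $(-1)^j\binom{\nu-m-j}{m-j}$, and that of $J$ is $m(\nu-m)-j(\nu-j+1)$. Direct counting gives $JB_0=m(\nu-2m)B_0+(\nu-2m+1)B_1$. So the matrix $B$ obtained by dividing $B_1$ by its row sum has eigenvalues
\[
\beta_j=(-1)^j\,\frac{\binom{\nu-m-j}{m-j}}{\binom{\nu-m}{m}}\left(1-\frac{j(\nu-j+1)}{m^2}\right).
\]

Let $\Pi$ be the orthogonal projection that averages over relabelings; it commutes with $B$. We have $Z/\mathbb EZ=\binom\nu m(B\Pi)(X,Y)$, and therefore
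\begin{equation}\label{eq:second}
\frac{\mathbb EZ^2}{(\mathbb EZ)^2}=\tr(B^2\Pi)=1+\sum_{j=1}^m\beta_j^2(g_j-g_{j-1}).
\end{equation}
We split the sum at $j_0=0.6n\log n$.

For $j_0<j\le m$, Theorem~\ref{thm:Wright} gives $g_j\le2\binom\nu j/n!\le4\dim V_j/n!$. So these terms contribute at most $4\tr(B^2)/n!=4/\zeta_1(m)=o(1)$.

For $j\le j_0$ we have $\beta_j^2\le z^j$, where $z=(m/(\nu-m))^2=(2+o(1))\log n/n$. Decomposing a graph into its components gives
\[
1+\sum_{1\le j\le j_0}z^jg_j\le\prod_\Gamma\bigl(1-z^{e(\Gamma)}\bigr)^{-1}\le\exp\Bigl(2\sum_\Gamma z^{e(\Gamma)}\Bigr),
\]
where $\Gamma$ ranges over unlabeled connected graphs with between $2$ and $n$ vertices and at most $j_0$ edges. Such a graph on $v$ vertices consists of one of at most $4^v$ unlabeled trees and some further edges. Hence
\[
\sum_\Gamma z^{e(\Gamma)}\le\sum_{v=2}^n4^vz^{v-1}\sum_{i\le j_0}\frac{(zv^2/2)^i}{i!}.
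\]
For $v\le0.99n$, bound the inner sum by $e^{zv^2/2}$. The term for $v$ is then at most $n^{-(v-1)+v^2/n+o(v)}\le n^{-0.008v}$. For $v>0.99n$, the inner sum is at most $((e+o(1))/0.6)^{j_0}\le n^{0.91n}$, while $4^vz^{v-1}\le n^{-0.98n}$. So the total is $o(1)$.

Thus \eqref{eq:second} is $1+o(1)$, and Chebyshev's inequality completes the proof.
\end{proof}

\subsection{Completing the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
By Lemma~\ref{lem:second} and \eqref{eq:window}, with high probability $m_0<t_2\le m_1$. This gives the asymptotic value of $t_2$.

Take $\delta$ from Proposition~\ref{prop:H3}, and fix $m$ in the window. By Lemma~\ref{lem:typ}(a) and Propositions~\ref{prop:H2} and~\ref{prop:H3}, the following holds with probability $1-O(n^{-0.8})$: if $\FS(X_m,Y_m)$ has minimum degree at least two, then it satisfies (H1)--(H3), and so is Hamiltonian by Theorem~\ref{thm:crit}. The window has $O(\sqrt n)$ elements, so with high probability this implication holds for all of them, and in particular for $m=t_2$. Since $t_{\mathrm{ham}}\ge t_2$ always, the theorem follows.
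\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:asym}]
Since $\FS(X,Y)\cong\FS(Y,X)$, we may assume $p\le q$. By monotonicity, we may decrease $p$ until $pq=C\log n/n$. Then $p\le n^{-1/2+o(1)}$, so (H1) holds with high probability. Proposition~\ref{prop:asym} gives (H2).

For fixed $\sigma$, each $d_i(\sigma)$ is binomial with mean $(1+o(1))Cn\log n/(2k^2)$. For large $C$, Chernoff's bound and a union bound show that with high probability $\Phi(\sigma)>21n\log n$ for every $\sigma$. So (H3) holds with $\delta=1$ and $L=\varnothing$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\end{document}
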